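\documentclass[letterpaper,11pt,leqno]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks[2]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\ld}{\lambda}
\newcommand{\noi}{\noindent}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the maximal inequalities]
{A short proof of the $L^p$ maximal inequalities\\
for Gaussian subordination}
\author{Claude}
\date{Autonomous unpublished manuscript}


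\begin{abstract}
Let $f$ have Hermite rank at least $d$, and let $(Z_1,\ldots,Z_n)$
be a Gaussian vector with standard normal marginals whose
correlations have $d$th-power row sums at most $K$.
Milesis and Zheng (arXiv:2610.09404) proved that, for
$2\le p<\infty$, the largest partial sum of the $f(Z_i)$ has
$L^p$ norm at most $C_{p,d,K}\sqrt n\,\|f\|_{L^p(\gamma)}$.
We give a short proof that treats the endpoint $p=2$ and the range
$p>2$ together, and whose only nonelementary input is Nelson's
hypercontractivity on the real line.

The proof rests on one moment estimate for bounded functions that
are close in $L^1$ to having rank at least $d$.  It needs no diagram
formula, no Malliavin calculus, no correction of the Hermite rank
after truncation, and no adjacent-block estimate.  It also yields a
stronger inequality of Rosenthal type, with the optimal dependence
on $K$.
\end{abstract}

\maketitle

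\tableofcontents

\section{Introduction and main results}
\label{intro}

This paper concerns the partial sums of $f(Z_1),\ldots,f(Z_n)$,
where the $Z_i$ are correlated standard normal variables.
Milesis and Zheng \cite[Theorem~1.1]{MZ26} recently showed that the
largest of these sums is of order $\sqrt n$ in $L^p$ for every
$p\ge2$, under the natural conditions on $f$ and on the
correlations.  Their case $p=2$ supplies the tightness needed for
the functional form of the Breuer--Major theorem \cite{BM83} under
finite variance alone.  Our contribution is a simpler proof of
their theorem, in its full generality.

Throughout, $\ga$ is the standard Gaussian measure on $\R$, and
functions on $\R$ are real-valued and Borel.  The symbol
$\|\cdot\|_p$ stands for the norm of $L^p(\ga)$ or of $L^p(\Omega)$,
according to its argument.  We put $[n]=\{1,\ldots,n\}$, and
$|I|$ is the number of elements of a finite set $I$.

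\subsection{Maximal inequalities for Gaussian subordination}
\label{max_result}

If $X_1,\ldots,X_n$ are independent, centered, and identically
distributed, the inequalities of Doob and Rosenthal \cite{Ros70} give
\begin{align}\label{classical}
 \bigg\|\max_{m\le n}\Big|\sum_{i=1}^mX_i\Big|\bigg\|_p
 \le C_p\big(\sqrt n\,\|X_1\|_2+n^{1/p}\|X_1\|_p\big),
 \quad 2\le p<\infty.
\end{align}
Under Gaussian subordination there is in general no martingale to
work with.  Nourdin and Nualart \cite{NN20} used Meyer's inequalities
to bound block sums in $L^p$.  Dyadic summation turns such bounds
into a maximal inequality when $p>2$, but loses a logarithm when
$p=2$.  The endpoint was settled in \cite{MZ26} by a separate
argument.  There, $f$ is truncated and projected back onto the high
chaoses, the square of the result is split into low and high
chaoses, and three diagram estimates lead to a mixed fourth-moment
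bound for adjacent blocks.  A two-sided maximal lemma is then
applied, and the discarded parts of $f$ are restored.

Ben Hariz \cite{BH26} has since given a short derivation of the
finite-variance functional limit theorem for stationary sequences.
It combines truncation with a Rosenthal-type maximal inequality of
Ben Hariz and Bouzebda \cite{BHB25}, which it takes as an input.
We assume neither stationarity nor any earlier moment inequality for
subordinated sums.

\medskip
\noi
$\bullet$ \textbf{The setting.}
Let $(h_q)_{q\ge0}$ be the orthonormal Hermite basis of $L^2(\ga)$.
A function $f\in L^2(\ga)$ has \emph{Hermite rank at least $d$} if it
is orthogonal to $h_0,\ldots,h_{d-1}$; the zero function qualifies.
Given a Gaussian vector $(Z_1,\ldots,Z_n)$, a set $I\subset[n]$,
and a function $g$, write
\begin{align*}
 r_{ij}=\E[Z_iZ_j],\qquad
 S_I(g)=\sum_{i\in I}g(Z_i),\qquad
 S_n^*(g)=\max_{0\le m\le n}|S_{[m]}(g)|.
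\end{align*}

\begin{theorem}[\textsf{Maximal inequality for all $p\ge2$}]
\label{main}
Let $d\ge1$ be an integer and let $2\le p<\infty$.  Suppose that
$(Z_1,\ldots,Z_n)$ is a Gaussian vector with standard normal
marginals such that
\begin{align}\label{rows}
 \max_{i\in[n]}\sum_{j=1}^n|r_{ij}|^d\le K.
\end{align}
If $f\in L^p(\ga)$ has Hermite rank at least $d$, then
\begin{align}\label{rosenthal}
 \|S_n^*(f)\|_p
 \le C_{p,d}\Big(\sqrt{Kn}\,\|f\|_2
      +K^{1-\frac1p}n^{\frac1p}\|f\|_p\Big).
\end{align}
In particular,
\begin{align}\label{maximal}
 \|S_n^*(f)\|_p\le 2C_{p,d}\sqrt{Kn}\,\|f\|_p.
\end{align}
\end{theorem}

\begin{remark}
(i) The cases $p=2$ and $p>2$ of \eqref{maximal} are the two
assertions of \cite[Theorem~1.1]{MZ26}.  The bound
\eqref{rosenthal} is stronger and has the same form as
\eqref{classical}.  Our constant depends on $p$ only through
$\lceil p\rceil$, so it stays bounded as $p\downarrow2$.

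\smallskip
(ii) Both terms in \eqref{rosenthal} have the right order in $K$
and $n$.  Let $K$ be a divisor of $n$, and repeat each of $n/K$
independent standard normal variables $K$ times.  Then \eqref{rows}
holds, and $S_{[n]}(f)$ is $K$ times a sum of $n/K$ independent
copies of $f(Z_1)$.  The lower bound in Rosenthal's inequality
reverses \eqref{rosenthal}, up to a constant.
\end{remark}

\subsection{Outline of the proof and sources of the ideas}
\label{outline}

Truncation destroys the Hermite rank.  Instead of repairing it, we
work in a class of functions for which no repair is needed.
For $\eps>0$, let $\cA(\eps)$ consist of all $g$ such that
\begin{align}\label{class}
 |g|\le1,\qquad \|g\|_2\le\eps,\qquad \|g-\psi\|_1\le\eps^2
\end{align}
for some $\psi$ of Hermite rank at least $d$ with $\|\psi\|_2\le\eps$.
This class contains truncations and indicators of small sets, and it
is closed under taking powers.  The proof has four steps.

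\smallskip
\noi\textbf{(S1) One moment estimate.}
For weakly correlated coordinates and even $k$, we show that
$\E[S_I(g)^k]\le C|I|\eps^2$ whenever $g\in\cA(\eps)$ and
$|I|\eps^2\le1$.

\smallskip
\noi\textbf{(S2) Small values.}
We sum over dyadic scales, truncating $f$ at height $\sqrt\ell$ on
blocks of length $\ell$.  By (S1), this can be done in $L^k$ with
$k\ge4$, where no logarithm appears.

\smallskip
\noi\textbf{(S3) Large values.}
The same estimate, applied to indicators, controls the number of
summands that exceed each height above $\sqrt n$.

\smallskip
\noi\textbf{(S4) Partition.}
A general vector splits into $O(K)$ weakly correlated subvectors.

\smallskip
Several ingredients are borrowed.  From \cite{MZ26} we keep the cut
at height $\sqrt n$, the partition into weakly correlated classes,
and the principle that a function with small support behaves like
one of high rank.  Hypercontractivity is also combined with
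interpolation in \cite[Section~4.2]{MZ26}.  The estimate in (S1)
replaces the diagram bounds of Taqqu \cite[Lemma~4.5]{Taq77} and
Bardet and Surgailis \cite[Lemma~1]{BS13}; see Soulier \cite{Sou01}
for a related bound.  Our Cauchy--Schwarz step in (S1) is a simple
form of the H\"older argument in \cite{GS85,BS13}.  Splitting
independent noise off a Gaussian vector is a standard device, and
Mansanarez, Poly, and Zheng \cite{MPZ26} use it together with
hypercontractivity.  We apply it to at most $k$ coordinates at a
time, so the full covariance matrix may be singular.  Truncation at a
height that depends on the scale goes back to Bass \cite{Bas85} and
Ossiander \cite{Oss87}, and the extremal choice of partition in (S4)
is that of Lov\'asz \cite{Lov66}.

\medskip
\noi
$\bullet$ \textbf{Organization.}
Section~\ref{tech} carries out (S1), and Section~\ref{proof} carries
out (S2)--(S4).

\section{Auxiliary estimates}
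\label{tech}

From now on, we fix $d$, $p$, and the even integer
$k=2\lceil p\rceil\ge4$.  Constants denoted by $C$ depend only on
$d$ and $k$.

\subsection{Gaussian estimates}

For $0\le\rho\le1$, the Ornstein--Uhlenbeck operator
\begin{align*}
 Q_\rho g(x)=\int_\R g\big(\rho x+\sqrt{1-\rho^2}\,z\big)\,\ga(dz)
\end{align*}
satisfies $Q_\rho h_q=\rho^qh_q$.  Nelson's hypercontractivity
theorem (\cite{Nel73}; see also \cite[Theorem~2.8.12]{NP12}) states
that
\begin{align}\label{nelson}
 \|Q_\rho g\|_b\le\|g\|_a
 \quad\text{if } 1<a\le b<\infty \text{ and } \rho^2(b-1)\le a-1.
\end{align}

\begin{lemma}[\textsf{The class $\cA(\eps)$}]\label{class_lem}
Let $\eps>0$.

\smallskip
\textup{(i)} The class $\cA(\eps)$ contains $\ind_E$ if
$\ga(E)\le\eps^2$.  It contains $\psi\ind_{\{|\psi|\le1\}}$ if $\psi$
has Hermite rank at least $d$ and $\|\psi\|_2\le\eps$.
If it contains $g$, then it contains $g^\nu$ for every integer
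$\nu\ge1$.

\smallskip
\textup{(ii)} If $g\in\cA(\eps)$ and $0\le\rho\le k^{-1/2}$, then
\begin{align}\label{smooth}
 \|Q_\rho g\|_k\le C\eps(\eps+\rho^d).
\end{align}
\end{lemma}

\begin{proof}
(i) The first two conditions in \eqref{class} are clear in each case.
For the truncation, the third follows from
$|\psi|\ind_{\{|\psi|>1\}}\le\psi^2$.  For $\ind_E$, and for $g^\nu$
with $\nu\ge2$, it holds with $\psi=0$, because
$\|\ind_E\|_1\le\eps^2$ and $\|g^\nu\|_1\le\|g\|_2^2\le\eps^2$.

(ii) Write $g=\psi+u$ with $\psi$ as in \eqref{class}, so that
$\|u\|_1\le\eps^2$ and $\|u\|_2\le2\eps$.  Since
$Q_0g=\int u\,d\ga$, the case $\rho=0$ is settled.  Otherwise put
$s=k\rho^2\in(0,1]$.  Then $Q_\rho=Q_{1/\sqrt k}\,Q_{\sqrt s}$, and
\eqref{nelson} and the rank condition give
\begin{align*}
 \|Q_\rho\psi\|_k\le\|Q_{\sqrt s}\,\psi\|_2\le s^{d/2}\eps.
\end{align*}
Next put $\theta=\frac{2s}{1+s}\in(0,1]$, so that
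$\frac1{1+s}=(1-\theta)+\frac\theta2$.  By \eqref{nelson} and
H\"older's inequality,
\begin{align*}
 \|Q_\rho u\|_k\le\|u\|_{1+s}
 \le\|u\|_1^{1-\theta}\|u\|_2^{\theta}
 \le2\eps\cdot\eps^{1-\theta}.
\end{align*}
Finally, since $\theta/2\le s$ and $s^{-s}\le e^{1/e}<2$,
\begin{align*}
 \eps^{1-\theta}
 =s^{-d\theta/2}\cdot\eps^{1-\theta}\big(s^{d/2}\big)^{\theta}
 \le2^d\big(\eps+s^{d/2}\big).
\end{align*}
As $s^{d/2}=k^{d/2}\rho^d$, these bounds prove \eqref{smooth}.
\end{proof}

The next lemma shows that, in a product, each factor may be smoothed
at a rate set by its own correlations with the others.

\begin{lemma}[\textsf{Product bound}]\label{prod_lem}
Let $(Y_1,\ldots,Y_v)$ be a Gaussian vector with standard normal
marginals, where $v\le k$.  Suppose that
\begin{align*}
 \rho_a:=\Big(\sum_{b\ne a}|\E[Y_aY_b]|\Big)^{1/2}\le1,
 \quad a\in[v].
\end{align*}
Then, for all bounded functions $g_1,\ldots,g_v$,
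\begin{align*}
 \bigg|\E\prod_{a=1}^vg_a(Y_a)\bigg|
 \le\prod_{a=1}^v\|Q_{\rho_a}g_a\|_k.
\end{align*}
\end{lemma}

\begin{proof}
Replace the diagonal of the covariance matrix of $Y$ by
$(\rho_1^2,\ldots,\rho_v^2)$.  The new matrix is symmetric and
diagonally dominant with nonnegative diagonal, hence positive
semidefinite.  It is therefore the covariance matrix of
$(\rho_a\xi_a)_{a\in[v]}$ for some Gaussian vector $\xi$ with standard
normal marginals.  Let $G_1,\ldots,G_v$ be independent standard normal
variables, independent of $\xi$.  Comparing covariances, we see that
$\big(\rho_a\xi_a+\sqrt{1-\rho_a^2}\,G_a\big)_{a\in[v]}$ has the law
of $Y$.  Conditioning on $\xi$ gives
\begin{align*}
 \E\prod_{a=1}^vg_a(Y_a)=\E\prod_{a=1}^v(Q_{\rho_a}g_a)(\xi_a).
\end{align*}
Now apply H\"older's inequality and $\|\cdot\|_v\le\|\cdot\|_k$.
\end{proof}

\subsection{A block moment estimate}

We call a Gaussian vector $(Z_1,\ldots,Z_n)$ with standard normal
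marginals \emph{separated} if
\begin{align}\label{sep}
 \max_{i\in[n]}\sum_{j\ne i}|r_{ij}|^d\le k^{-2d}.
\end{align}

\begin{proposition}[\textsf{Block moments}]\label{block}
Let $(Z_1,\ldots,Z_n)$ be separated.  If $g\in\cA(\eps)$ and
$I\subset[n]$ satisfies $|I|\eps^2\le1$, then
\begin{align*}
 \E\big[S_I(g)^k\big]\le C|I|\eps^2.
\end{align*}
\end{proposition}

\begin{proof}
Expand the $k$th power and group the terms according to which indices
coincide.  The number of groups depends only on $k$, so it suffices to
bound
\begin{align*}
 \Sigma=\sum_{\substack{i_1,\ldots,i_v\in I\\ \text{distinct}}}
 \bigg|\E\prod_{a=1}^vg^{\nu_a}(Z_{i_a})\bigg|
\end{align*}
for positive integers $\nu_1,\ldots,\nu_v$ with sum $k$.
If $v=1$, then $\Sigma=|I|\,\|g\|_k^k\le|I|\eps^2$.

Let $v\ge2$, and put $w(i,j)=\eps^2+|r_{ij}|^d$.  By \eqref{sep} and
$|I|\eps^2\le1$,
\begin{align}\label{w_rows}
 \sum_{i\in I}w(i,j)\le3,\quad j\in I.
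\end{align}
Fix distinct $i_1,\ldots,i_v$ and apply Lemma~\ref{prod_lem} to
$Y_a=Z_{i_a}$.  Here \eqref{sep} gives
$\rho_a^2\le k\max_{b\ne a}|r_{i_ai_b}|\le1/k$.
Each $g^{\nu_a}$ lies in $\cA(\eps)$ by Lemma~\ref{class_lem}(i), so
\eqref{smooth} yields
\begin{align*}
 \|Q_{\rho_a}(g^{\nu_a})\|_k
 \le C\eps\max_{b\ne a}w(i_a,i_b)^{1/2}.
\end{align*}
Consequently,
\begin{align}\label{sigma_sum}
 \Sigma\le C\eps^v\sum_{\sigma}\ \sum_{i_1,\ldots,i_v\in I}\
 \prod_{a=1}^vw(i_a,i_{\sigma(a)})^{1/2},
\end{align}
where $\sigma$ ranges over the maps $[v]\to[v]$ with no fixed point.

Fix $\sigma$, and split $[v]$ into $A=\{a:\sigma(a)<a\}$ and
$B=\{a:\sigma(a)>a\}$.  We claim that
\begin{align*}
 \sum_{i_1,\ldots,i_v\in I}\ \prod_{a\in A}w(i_a,i_{\sigma(a)})
 \le3^{|A|}|I|^{|B|},
 \qquad
 \sum_{i_1,\ldots,i_v\in I}\ \prod_{a\in B}w(i_a,i_{\sigma(a)})
 \le3^{|B|}|I|^{|A|}.
\end{align*}
For the first bound, sum in the order $i_v,i_{v-1},\ldots,i_1$.
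When the turn of $i_a$ comes, it occurs in exactly one remaining factor
if $a\in A$, and in none if $a\in B$.  It thus contributes at most $3$
in the first case, by \eqref{w_rows}, and $|I|$ in the second.
For the other bound, sum in the opposite order.

By the Cauchy--Schwarz inequality, the inner sum in \eqref{sigma_sum}
is at most $(3|I|)^{v/2}$.  Hence
$\Sigma\le C(|I|\eps^2)^{v/2}\le C|I|\eps^2$.
\end{proof}

\section{Proof of the maximal inequality}
\label{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
By homogeneity we may take $\|f\|_2=1$.  Suppose first that
$(Z_1,\ldots,Z_n)$ is separated.  Choose the integer $L\ge0$ with
$n\le2^L<2n$, and for $j\ge0$ put
\begin{align*}
 \ld_j=2^{j/2},\qquad
 f_j=f\ind_{\{|f|\le\ld_j\}},\qquad
 \chi_j=\ind_{\{|f|>\ld_j\}},\qquad
 \ga_j=\ga(|f|>\ld_j).
\end{align*}
Chebyshev's inequality gives $\ga_j\le2^{-j}$, and we have the
pointwise bound
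\begin{align}\label{layer}
 |f_{j+1}-f_j|\le\ld_{j+1}\chi_j.
\end{align}

\smallskip
\noi
$\bullet$ \textbf{Small values: Step (S2).}
For $0\le j\le L$, let $\cD_j$ be the family of blocks
\begin{align*}
 \{a2^j+1,\ldots,(a+1)2^j\}\cap[n],\quad 0\le a<2^{L-j},
\end{align*}
some of which may be empty.  By Lemma~\ref{class_lem}(i), both
$f_j/\ld_j$ and $\chi_j$ belong to $\cA(1/\ld_j)$.  Since
$|D|\le\ld_j^2$ for $D\in\cD_j$, Proposition~\ref{block} gives
\begin{align}\label{two_bounds}
 \|S_D(f_j)\|_k\le C\ld_j
 \quad\text{and}\quad
 \|S_D(\chi_j)\|_k\le C,\qquad D\in\cD_j.
\end{align}

Let $M_j$ be the maximum of $|S_J(f_j)|$ over all initial segments $J$
of all blocks in $\cD_j$.  Thus $M_0\le1$ and $M_L=S_n^*(f_L)$.
A block in $\cD_{j+1}$ is the union of two consecutive blocks
$D',D''\in\cD_j$.  An initial segment $J$ of this union is either an
initial segment of $D'$, or all of $D'$ followed by an initial segment
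of $D''$.  In both cases $|S_J(f_j)|\le M_j+|S_{D'}(f_j)|$.
Together with \eqref{layer}, this shows that
\begin{align*}
 M_{j+1}\le M_j+\max_{D\in\cD_j}|S_D(f_j)|
 +2\ld_{j+1}\max_{D\in\cD_j}S_D(\chi_j).
\end{align*}
Each maximum has at most $2^{L-j}$ terms.  Bounding its $k$th power by
the sum of the $k$th powers and using \eqref{two_bounds}, we get
$\|M_{j+1}\|_k\le\|M_j\|_k+C\,2^{j/2}\,2^{(L-j)/k}$.
Since $k\ge4$ and $k\ge p$, it follows that
\begin{align}\label{small}
 \|S_n^*(f_L)\|_p\le\|M_L\|_k
 \le1+C\,2^{L/2}\sum_{j=0}^{L-1}2^{-(L-j)(\frac12-\frac1k)}
 \le C\sqrt n.
\end{align}

\smallskip
\noi
$\bullet$ \textbf{Large values: Step (S3).}
For $j\ge L$, let $N_j=S_{[n]}(\chi_j)$ be the number of indices $i$
with $|f(Z_i)|>\ld_j$.  Here $n\ga_j\le1$, so Proposition~\ref{block}
applies to $\chi_j$ with $\eps^2=\ga_j$.  As $N_j$ is an integer and
$2p\le k$, we obtain
\begin{align}\label{counts}
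 \E\big[N_j^{2p}\big]\le\E\big[N_j^k\big]\le Cn\ga_j,
\end{align}
which is also true, trivially, when $\ga_j=0$.

Put $W=\sup_{j\ge L}\ld_jN_j^2$.  This is finite, because $N_j=0$ for
large $j$.  Whenever $N_j\ne0$, we have $\ld_j\le W$ and
$\ld_jN_j\le\sqrt{\ld_jW}$.  Summing \eqref{layer} over $j\ge L$, and
then summing a geometric series, we find
\begin{align*}
 S_n^*(f-f_L)\le\sum_{j\ge L}\ld_{j+1}N_j
 \le\sqrt{2W}\sum_{j:\,\ld_j\le W}\sqrt{\ld_j}
 \le\frac{\sqrt2\,W}{1-2^{-1/4}}\le9W.
\end{align*}
On the other hand, \eqref{counts} and the pointwise bound
$\sum_{j\ge0}\ld_j^p\chi_j\le2|f|^p$ give
\begin{align*}
 \E[W^p]\le\sum_{j\ge L}\ld_j^p\,\E\big[N_j^{2p}\big]
 \le Cn\sum_{j\ge L}\ld_j^p\ga_j
 \le Cn\|f\|_p^p.
\end{align*}
Combining these two displays with \eqref{small}, we have proved that
every separated vector satisfies
\begin{align}\label{sep_result}
 \|S_n^*(f)\|_p\le C\big(\sqrt n\,\|f\|_2+n^{1/p}\|f\|_p\big).
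\end{align}

\smallskip
\noi
$\bullet$ \textbf{Partition: Step (S4).}
Now assume only \eqref{rows}, and put $R=\lceil k^{2d}K\rceil$.
Since $K\ge r_{11}=1$, we have $R\le CK$.  Among the partitions of
$[n]$ into $R$ possibly empty classes $I_1,\ldots,I_R$, choose one
that minimizes
\begin{align*}
 \sum_{c=1}^R\ \sum_{\substack{i,j\in I_c\\ i<j}}|r_{ij}|^d.
\end{align*}
Moving an index $i\in I_c$ to another class cannot lower this
quantity.  Therefore
\begin{align*}
 \sum_{j\in I_c\setminus\{i\}}|r_{ij}|^d
 \le\min_{c'\in[R]}\sum_{j\in I_{c'}\setminus\{i\}}|r_{ij}|^d
 \le\frac KR\le k^{-2d},
\end{align*}
so each subvector $(Z_i)_{i\in I_c}$ is separated.
Every set $[m]$ meets $I_c$ in an initial segment of $I_c$.
Applying \eqref{sep_result} in each nonempty class, and then using
concavity, we conclude that
\begin{align*}
 \|S_n^*(f)\|_p
 &\le C\sum_{c=1}^R\big(|I_c|^{1/2}\|f\|_2+|I_c|^{1/p}\|f\|_p\big)\\
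 &\le C\big(\sqrt{Rn}\,\|f\|_2+R^{1-\frac1p}n^{\frac1p}\|f\|_p\big).
\end{align*}
This is \eqref{rosenthal}.

Finally, \eqref{rows} remains true with $\min\{K,n\}$ in place of $K$,
so in proving \eqref{maximal} we may assume that $K\le n$.  Then
$K^{1-1/p}n^{1/p}\le\sqrt{Kn}$, and \eqref{maximal} follows from
\eqref{rosenthal} and $\|f\|_2\le\|f\|_p$.
\end{proof}

\end{document}
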